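\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\B}{\mathcal{B}}

\title{Book Embeddings of Graphs with Small Faces:\\A Short Proof with Fewer Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-framed graph consists of a biconnected plane graph with faces of degree at most $k$, together with crossing edges drawn inside these faces. We give a short, self-contained proof of the bound $6\lceil k/2\rceil+5$ on the book thickness of such graphs, stated by Bekos, Da~Lozzo, Griesbach, Gronemann, Montecchiani and Raftopoulou. The proof is a single induction on plane graphs with a distinguished face. It also yields the bound $5\lfloor k/2\rfloor+8$, for both $k$-framed and $k$-map graphs, which improves on the best bound we know of for every $k\ge 8$.
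\end{abstract}

\section{Introduction}

In a \emph{book embedding}, the vertices of a graph are ordered along a line and its edges are distributed among \emph{pages}, none of which may contain two edges with alternating endpoints. The smallest possible number of pages is the \emph{book thickness} of the graph~\cite{BK79}. For planar graphs, Heath~\cite{Heath84} obtained seven pages by peeling the graph into levels. Yannakakis~\cite{Yan89} refined the method to five and then four pages, and four is optimal~\cite{four,Yan20}.

Peeling also applies to some nonplanar graphs, as was shown for $1$-planar graphs in~\cite{BBKR17}. Bekos et al.~\cite{framed20} extended it to \emph{partial $k$-framed graphs}, a family that contains the $1$-planar graphs (for $k=8$) and the optimal $2$-planar graphs (for $k=5$). Their main theorem bounds the book thickness by $6\lceil k/2\rceil+5$. Brandenburg~\cite{Bra20} reports that a correction to their argument raises the additive constant to $7$; see~\cite{framed24} for the journal version. He obtains $6\lfloor k/2\rfloor+5$ pages by a different vertex ordering, based on expansions of blocks, and his result covers $k$-map graphs as well. Both proofs rest on a long analysis of how the blocks of one level can be positioned relative to the faces around them.

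\smallskip\noindent\textbf{Our contribution.} We give a proof that avoids this analysis and lowers the leading coefficient.

\begin{theorem}\label{th:main}
The book thickness of a partial $k$-framed graph is at most $5\lfloor k/2\rfloor+8$, and at most $13$ if $k\le4$. In particular, it is at most $6\lceil k/2\rceil+5$ for every $k\ge3$.
\end{theorem}

Our bound equals that of~\cite{Bra20} for $k\in\{6,7\}$ and is smaller for $k\ge8$. For $k\le5$, the bound of~\cite{Bra20} is better.

Several ingredients come from the papers above. Dominators, leaders, forward and backward edges, and the reuse of pages according to a parity go back to Yannakakis~\cite{Yan89}. The $3$-coloring of an outerplanar conflict graph on the faces is due to Bekos et al.~\cite{framed20}. From Brandenburg~\cite{Bra20} we take the use of parallel edges, and the saving obtained by removing the dominator from the clique of a face.

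Our proof differs from theirs in three ways. First, we peel one face at a time and choose an extremal path next to it; this replaces the block trees and their special cases. Second, we read the vertex ordering off a family of disjoint curves, so that each of the crossing lemmata reduces to the Jordan curve theorem. Third, a peeled face is passed on to the recursion together with its pages, so that five sets of pages suffice for the cliques instead of six.

\smallskip\noindent\textbf{Paper organization.} Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:proof} proves Theorem~\ref{th:main}. Section~\ref{sec:map} treats map graphs, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge3$ is fixed. Graphs have no loops but may have parallel edges; two parallel edges form a cycle.

\smallskip\noindent\textbf{Book embeddings.} Let $\prec$ be a vertex ordering. The pairs $\{v,w\}$ and $\{v',w'\}$ \emph{alternate} if, up to renaming, $v\prec v'\prec w\prec w'$. Two edges \emph{cross} if their endpoints alternate. An edge $(v,w)$ \emph{covers} the vertices strictly between $v$ and $w$, so each of two crossing edges covers an endpoint of the other. A vertex is \emph{exposed} on a set of pages if no edge of these pages covers it.

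Let $m=1$ if $k\le4$, and $m=\lfloor k/2\rfloor$ otherwise. A \emph{bundle} is a set of $m$ pages. The complete graph $K_r$ has book thickness $\lceil r/2\rceil$ for $r\ge4$~\cite{BK79}, and $K_3$ needs only one page. Hence a clique on at most $k-1$ vertices fits into one bundle, whatever the ordering.

\smallskip\noindent\textbf{$k$-framed graphs and frames.} A graph is \emph{$k$-framed} if it has a drawing whose uncrossed edges form a simple, biconnected, spanning plane graph, the \emph{skeleton}, with all faces of degree at most $k$. Every edge then joins two vertices of a common face of the skeleton. Subgraphs of $k$-framed graphs are called \emph{partial $k$-framed}.

For the induction we distinguish one face. A \emph{frame} is a plane graph $H$ in which every face is bounded by a cycle, and whose outer cycle is labeled $u_0,\dots,u_n$, with $n\ge1$. These are the \emph{outer} vertices. The bounded face at the outer edge $(u_n,u_0)$ is the \emph{root}. All other bounded faces are \emph{ordinary}, and we require them to have degree at most $k$. The graph $G(H)$ has the same vertices as $H$ and consists of one clique for each ordinary face, on the vertices of that face. A pair of vertices gets one edge for each such face that contains it. The root contributes no edges.

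\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\noindent\textbf{Overview.} We embed $G(H)$, for any frame $H$, in five bundles and eight single pages. We first split $H$ into \emph{peeled} faces and smaller frames, called \emph{patches} (Section~\ref{sec:peel}). Apart from two of its vertices, each patch will occupy an interval of the ordering (Section~\ref{sec:order}). The cliques of the peeled faces and the edges by which a patch leaves its interval need three bundles and four single pages (Section~\ref{sec:pages}). The patches are embedded by induction, with their pages permuted (Section~\ref{sec:induction}).

\subsection{Peeling a frame}\label{sec:peel}

A \emph{cell} is a cycle $u_i,\dots,u_j,q_1,\dots,q_s$ of $H$, with $0\le i\le j<n$ and $q_1=u_{j+1}$, that follows the outer cycle from $u_i$ to $u_{j+1}$. Its \emph{base} is the path $P=u_i,\dots,u_j$, its \emph{roof} is the path $Q=q_1,\dots,q_s$, and its \emph{closing edge} is $(q_s,u_i)$.

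Consider the paths from $q_1$ to $q_s$ that avoid $P$ and lie in the closed disk bounded by the cell. The cell is \emph{tight} if $Q$ is the only such path. To \emph{tighten} a cell, replace $Q$ by such a path for which the resulting cell encloses the fewest faces. By minimality, the result is tight.

We start with the outer cycle, which is a tight cell whose roof is the single vertex $u_n$. A tight cell $C$ is processed as follows; see Fig.~\ref{fig:cell}. Let $f$ be the face inside $C$ at the closing edge. We say that $f$ is \emph{peeled} and that $\dom(f)=u_i$ is its \emph{dominator}. In particular, the root is peeled first. The boundary of $f$ without the closing edge is a path $F$ from $u_i$ to $q_s$. By planarity, $F$ visits the vertices that it shares with $C$ in their order along $C$. Let $a_0=u_i,a_1,\dots,a_{r-1}$ be its vertices on $P$, and let $a_r=q_h$ be its first vertex on $Q$. Since $C$ is tight, $F$ follows $Q$ from $q_h$ to $q_s$.

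\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!13] (0.8,1)--(1.3,2.3)--(2.9,2.3)--(4,0)--(3,0.9)--(1.9,1.1)--cycle;
\fill[black!13] (4.9,1)--(4.3,2)--(4.3,3.1)--(5,4)--(6.2,3.1)--(6.2,1.8)--cycle;
\draw (0,0) rectangle (10,4);
\draw (0.8,1)--(1.3,2.3)--(2.9,2.3)--(4,0);
\draw (4.9,1)--(4.3,2)--(4.3,3.1)--(5,4);
\draw[very thick] (0,0)--(0.8,1)--(1.9,1.1)--(3,0.9)--(4,0)--(4.9,1)--(6.2,1.8)--(6.2,3.1)--(5,4)--(0,4)--cycle;
\foreach \x/\y in {0/0,4/0,10/0,10/4,5/4,0/4,1.3/2.3,2.9/2.3,4.3/2,4.3/3.1}
  \fill (\x,\y) circle (2.2pt);
\foreach \x/\y in {0.8/1,1.9/1.1,3/0.9,4.9/1,6.2/1.8,6.2/3.1}
  \draw[fill=white] (\x,\y) circle (2.8pt);
\node[below] at (0,-0.05) {$a_0=u_i$};
\node[below] at (4,-0.05) {$a_1$};
\node[below] at (7,-0.05) {$P$};
\node[below] at (10,-0.05) {$u_j$};
\node[above] at (10,4.05) {$q_1=u_{j+1}$};
\node[above] at (7.4,4.05) {$Q$};
\node[above] at (5,4.05) {$a_2=q_h$};
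\node[above] at (0,4.05) {$q_s$};
\node at (1.2,3.2) {$f$};
\node at (2.2,2.6) {$F_1$};
\node at (3.9,2.6) {$F_2$};
\node at (2.1,1.45) {$F'_1$};
\node at (5.8,2.45) {$F'_2$};
\node at (2,0.45) {$C_1$};
\node at (8.2,2) {$C_2$};
\end{tikzpicture}
\caption{Processing a cell, with $r=2$. The white vertices form two runs, with leaders $a_1$ and $a_2$. The shaded regions contain the ordinary faces of their patches. The bold cycle bounds the tile $f^*$.}
\label{fig:cell}
\end{figure}

For $t=1,\dots,r$, let $F_t$ and $S_t$ be the subpaths from $a_{t-1}$ to $a_t$ of $F$ and of $C$, respectively, where $S_t$ avoids the closing edge. If they are the same edge, put $F'_t=F_t$. Otherwise $F_t\cup S_t$ is a cell, with base $(S_t\cap P)-a_t$, whose closing edge is the first edge of $F_t$. We tighten it and call the result $C_t$ a \emph{child} of $C$.

The child $C_t$ still contains $S_t$. This is clear for $t<r$. For $t=r$, continue the roof of $C_r$ along $F$ to $q_s$. This gives a walk from $q_1$ to $q_s$ that avoids $P$. Since $C$ is tight, the walk uses every edge of $Q$. As $F$ avoids $q_1,\dots,q_{h-1}$, the roof of $C_r$ must begin with $q_1,\dots,q_h$, as claimed. Thus $C_t=S_t\cup F'_t$ for a path $F'_t$ from $a_{t-1}$ to $a_t$, which has the same first edge as $F_t$ and whose internal vertices lie strictly inside $C$.

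If $F'_t$ has internal vertices, we list them starting next to $a_t$ and call this list $X$ a \emph{run}. Its \emph{owner} is $f$ and its \emph{leader} is $\ell(X)=a_t$. Draw a new edge $(a_{t-1},a_t)$ inside $f$. The \emph{patch} $H_X$ consists of the cycle formed by this edge and $F'_t$, and of everything inside it. It is a frame, with outer cycle labeled $a_t,X,a_{t-1}$. Its root is the part of $f$ bounded by $F_t$ and the new edge, and its ordinary faces are the faces of $H$ between $F_t$ and $F'_t$. The vertex $a_{t-1}$ has degree two in $H_X$, so it is isolated in $G(H_X)$. We write $I(X)=V(H_X)\setminus\{a_{t-1},a_t\}$.

The \emph{tile} $f^*$ is the closed disk whose boundary arises from that of $f$ by replacing each $F_t$ with $F'_t$. The disk of $C$ is thereby divided into $f^*$ and the disks of the children. We process the children in the same way. This terminates, since they enclose fewer faces than $C$. We speak of ancestors of peeled faces according to the resulting tree of cells. The owner of a run $X$ is also said to own $I(X)$ and its vertices.

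\begin{property}\label{prp:peel}
The decomposition satisfies the following.
\begin{enumerate}[(a)]
\item\label{p:a} Each bounded face of $H$ is either peeled or an ordinary face of exactly one patch. The sets $I(X)$ partition the non-outer vertices. The tiles have disjoint interiors and cover the disk bounded by the outer cycle.
\item\label{p:b} Each vertex of a peeled face $f$ lies on $f^*$ or is owned by $f$. Each vertex of $f^*$ is outer, or lies in a run owned by $f$ or by an ancestor of $f$.
\item\label{p:c} The tiles of the faces with dominator $u_i$, if there are any, are consecutive around $u_i$, and the last one contains the outer edge $(u_i,u_{i+1})$.
\item\label{p:d} Every bounded face at $u_0$ is peeled and has dominator $u_0$.
\end{enumerate}
\end{property}

\begin{proof}
Parts~(\ref{p:a}) and~(\ref{p:b}) follow by induction along the tree of cells, since the vertices of $C_t$ that are not on $C$ are those of the run on $F'_t$.

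For~(\ref{p:c}), all cells that start at $u_i$ contain the outer edge $(u_i,u_{i+1})$, so they are nested. Let $C$ be one of them. Its only child that can start at $u_i$ is $C_1$, whose closing edge is the second edge of $f^*$ at $u_i$. If $C_1$ does not exist, then this edge is $(u_i,u_{i+1})$.

For~(\ref{p:d}), a roof consists of some $u_{j+1}$ and of vertices of runs. Hence $u_0$ can occur on a processed cell only as its first vertex. In particular it is never a leader, so it lies on no ordinary face of a patch.
\end{proof}

\subsection{Linear ordering}\label{sec:order}

We deform the tiles slightly. For each $u_i$, take the edges at $u_i$ that separate two tiles of faces with dominator $u_i$. Slide their ends from $u_i$ to distinct points of the outer edge $(u_i,u_{i+1})$. By Property~\ref{prp:peel}(\ref{p:c}), this can be done without crossings. Afterwards each tile $f^*$ with $\dom(f)=u_i$ borders on its own open arc of the edge $(u_i,u_{i+1})$, which we call the \emph{window} of $f$. No vertex moves, and $f^*$ keeps all its vertices except possibly $\dom(f)$. The tile of the root also keeps $u_0$, because the edge $(u_n,u_0)$ stays in place. From now on, tiles are the deformed ones.

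In each tile $f^*$, draw pairwise disjoint curves through its interior that join the vertices of the runs owned by $f$ to points of the window of $f$. We call these curves \emph{tethers}. The tether of an outer vertex is the vertex itself. All tethers are pairwise disjoint. We order the outer vertices and the vertices of the runs as the ends of their tethers appear on the outer cycle, from $u_0$ to $u_n$.

Walking around $f^*$ from the start of its window along the closing edge, we meet the runs of $f$ one after another, each from the side of its leader. Since the tethers are disjoint, they reach the window in this same order. So each run appears consecutively, in the order in which it is listed.

To complete the ordering $\prec$, we replace each run $X$ by an ordering of $I(X)$ in which the vertices of $X$ keep their order. This ordering is chosen in Section~\ref{sec:induction}, and nothing before that section depends on the choice. Each $I(X)$ is now an interval of $\prec$, and $u_0$ is the leftmost vertex. If $\dom(f)=u_i$, then the intervals owned by $f$ lie between $u_i$ and $u_{i+1}$. The base of a child is contained in that of its parent, so Property~\ref{prp:peel}(\ref{p:b}) gives:
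\begin{equation}\label{eq:left}
\text{if }\dom(f)=u_i,\text{ then every non-outer vertex of $f$ precedes }u_{i+1}.
\end{equation}

\subsection{Edge-to-page assignment}\label{sec:pages}

The three lemmata below all rely on one consequence of the Jordan curve theorem: \emph{two curves in a closed disk whose ends alternate on its boundary must meet.} The \emph{core} of an ordinary peeled face consists of its vertices other than the dominator. The core of the root consists of all its vertices.

\begin{lemma}\label{lem:core}
The peeled faces can be colored with $1,2,3$, the root receiving color $1$, such that the following hold for any two distinct faces $f,g$ of the same color.
\begin{enumerate}[(i)]
\item\label{c:own} No vertex of $g$ is owned by $f$.
\item\label{c:alt} No pair of vertices in the core of $f$ alternates with a pair in the core of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
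Two peeled faces are \emph{in conflict} if the tile of one contains a vertex of a run owned by the other. Place a node in each tile. Join it to the run vertices on the boundary of the tile and, through the window, to a common node outside the outer cycle. Now contract each run vertex into the node of its owner. The resulting planar graph contains the conflict graph and one more node adjacent to all of it. Hence the conflict graph is outerplanar and has a proper $3$-coloring, in which we may give the root color $1$. By Property~\ref{prp:peel}(\ref{p:b}), this proves~(\ref{c:own}).

Suppose that $v,w$ in the core of $f$ alternate with $v',w'$ in the core of $g$. If $v$ lies in an interval $I(X)$ owned by $f$, replace it by any vertex of $X$. The pairs still alternate, since $I(X)$ contains neither $v'$ nor $w'$. Do the same for $w,v',w'$. Now $v,w$ lie on $f^*$ and are not owned by $g$, while $v',w'$ lie on $g^*$ and are not owned by $f$. Join the tethers of $v$ and $w$ by an arc from $v$ to $w$ through the interior of $f^*$, and those of $v'$ and $w'$ likewise through $g^*$. The two curves are disjoint and their ends alternate, a contradiction.
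\end{proof}

Consider the edges at $\dom(f)$ in the clique of an ordinary peeled face $f$. Such an edge is \emph{backward} if $\dom(f)$ is its left endpoint, and \emph{forward} otherwise.

\begin{lemma}\label{lem:dom}
No two backward edges cross, and no two forward edges cross.
\end{lemma}

\begin{proof}
Let $(u,v)$ and $(u',v')$ be crossing edges from the cliques of $f$ and $g$, with $u=\dom(f)\prec u'=\dom(g)$. Then $f\ne g$.

If both edges are backward, then $u\prec u'\prec v\prec v'$. By~\eqref{eq:left}, applied first to $f$ and then to $g$, both $v$ and $v'$ are outer vertices. In the original drawing of $H$, an arc from $u$ to $v$ through $f$ and an arc from $u'$ to $v'$ through $g$ are disjoint and have alternating ends, a contradiction.

If both edges are forward, then $v\prec v'\prec u\prec u'$. Everything owned by $f$ or $g$ follows $u$, so neither face owns $v$ or $v'$. Hence $v$ lies on $f^*$ and $v'$ lies on $g^*$. Extend the tether of $v$ through $f^*$ to the window of $f$, and the tether of $v'$ through $g^*$ to the window of $g$. The window of $f$ lies between $u$ and $u'$, and that of $g$ lies after $u'$. Again we have disjoint curves with alternating ends.
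\end{proof}

A \emph{leader edge} of a run $X$ is an edge of $G(H_X)$ at $\ell(X)$; its other endpoint lies in $I(X)$. If $\ell(X)$ lies in a run $Y$, we call $Y$ the \emph{parent} of $X$. The owner of $Y$ is then a proper ancestor of the owner of $X$, so this relation defines a forest on the runs. We can therefore give each run a number $\pi(X)\in\{3,4\}$ different from that of its parent.

\begin{lemma}\label{lem:leader}
If $\pi(X)=\pi(Y)$, then no leader edge of $X$ crosses a leader edge of $Y$.
\end{lemma}

\begin{proof}
Suppose that two such edges cross. Then $\ell(X)\ne\ell(Y)$, so $X\neq Y$. Neither run is the parent of the other, so neither of the intervals $I(X)$ and $I(Y)$ contains one of the two leaders. Hence $\{\ell(X),x\}$ and $\{\ell(Y),y\}$ alternate too, where $x$ and $y$ are the first vertices of $X$ and $Y$.

The edge $(\ell(X),x)$ of $H$ lies on the tile of the owner of $X$ and avoids its dominator, so it was not moved in Section~\ref{sec:order}. Together with the tethers of its endpoints, it forms a curve. This curve is disjoint from the corresponding curve for $Y$, and their ends alternate, a contradiction.
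\end{proof}

\subsection{Inductive step}\label{sec:induction}

We use bundles $\B_1,\dots,\B_5$ and single pages $p_1,\dots,p_8$. A book embedding of $G(H)$ on these pages is \emph{good} if it has the following properties.
\begin{enumerate}[\bf P.1]
\item The vertex $u_0$ is leftmost, $u_0\prec u_1\prec\dots\prec u_n$, and all edges at $u_0$ are on $p_1$.
\item The outer vertices are exposed on $\B_4$, $\B_5$ and $p_5,\dots,p_8$.
\item The vertices of the root are exposed on $\B_1$ and $p_8$.
\end{enumerate}

\begin{lemma}\label{lem:good}
For every frame $H$, the graph $G(H)$ has a good book embedding.
\end{lemma}

\begin{proof}
We use induction on the number of ordinary faces. If there are none, then $G(H)$ has no edges and the claim is trivial. Otherwise the first cell has a child, so some ordinary face is peeled. Every patch $H_X$ therefore has fewer ordinary faces than $H$, and $G(H_X)$ has a good embedding $\mathcal E_X$. We order $I(X)$ as in $\mathcal E_X$. By P.1, this preserves the order of $X$, as Section~\ref{sec:order} requires.

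By Property~\ref{prp:peel}(\ref{p:a}), each edge of $G(H)$ comes from an ordinary peeled face or from a patch. For an ordinary peeled face of color $c$, we embed the clique on its core in $\B_c$, its backward edges on $p_1$, and its forward edges on $p_2$. For a run $X$ whose owner $f$ has color $c$, we identify the pages of $\mathcal E_X$, written with primes, bijectively with our pages:
\begin{center}
\begin{tabular}{l|l}
pages of $\mathcal E_X$ & pages for $G(H)$\\\hline
$\B'_1$ & $\B_c$\\
$\B'_2,\B'_3$ & $\B_4,\B_5$\\
$\B'_4,\B'_5$ & the two bundles among $\B_1,\B_2,\B_3$ other than $\B_c$\\
$p'_1$ & $p_{\pi(X)}$\\
$p'_2,p'_3,p'_4$ & $p_5,p_6,p_7$\\
$p'_5,\dots,p'_8$ & $p_1,p_2,p_{7-\pi(X)},p_8$ in some order, where $p'_8=p_8$ if $f$ is the root\\
 & of $H$, and $p'_8=p_1$ otherwise
\end{tabular}
\end{center}
By P.1, the leader edges of $X$ land on $p_{\pi(X)}$. All other edges of $G(H_X)$ have both endpoints in $I(X)$; we call them \emph{local}.

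\smallskip\noindent\emph{There are no crossings.} By Lemmata~\ref{lem:core}--\ref{lem:leader}, no two non-local edges on the same page cross. Suppose that a local edge $e$ of $G(H_X)$ crosses an edge $e'$ on the same page. Then $e$ covers an endpoint $v\in I(X)$ of $e'$. The edge $e'$ does not come from $H_X$, for otherwise $e$ and $e'$ would cross in $\mathcal E_X$, where $\ell(X)$ also lies outside the interval $I(X)$. In each remaining case, $v$ is exposed in $\mathcal E_X$ on the page of $e'$, which is a contradiction.
\begin{itemize}
\item[--] \emph{The edge $e'$ comes from the owner $f$ of $X$.} Then $f$ is ordinary, and $v$ lies on the root of $H_X$. As $\dom(f)\prec v$, the edge $e'$ is not forward, so it is in $\B_c=\B'_1$ or on $p_1=p'_8$. Apply P.3.
\item[--] \emph{The edge $e'$ comes from another peeled face $g$.} Then $v\in X$ by Property~\ref{prp:peel}(\ref{p:b}), so $v$ is an outer vertex of $H_X$. By Lemma~\ref{lem:core}(\ref{c:own}), the color of $g$ is not $c$. So $e'$ is in $\B'_4$ or $\B'_5$, or on $p_1$ or $p_2$. Apply P.2.
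\item[--] \emph{The edge $e'$ comes from another patch $H_Y$.} Then $v=\ell(Y)$. Leaders lie on tiles, so $v\in X$. Thus $X$ is the parent of $Y$, and $e'$ is on $p_{7-\pi(X)}$. Apply P.2.
\end{itemize}

\noindent\emph{The embedding is good.} Property P.1 holds by the construction of $\prec$ and Property~\ref{prp:peel}(\ref{p:d}). The pages listed in P.2 contain only local edges, and no interval $I(X)$ contains an outer vertex, so P.2 holds.

For P.3, let $v$ be a vertex of the root of $H$. A local edge can cover $v$ only if $v\in I(X)$ for some run $X$. By Property~\ref{prp:peel}(\ref{p:b}), the root of $H$ then owns $X$. So $v$ lies on the root of $H_X$, and it is exposed in $\mathcal E_X$ on $\B'_1=\B_1$ and $p'_8=p_8$. Page $p_8$ has no non-local edges. A non-local edge in $\B_1$ lies in the core of an ordinary face of color $1$, and so it avoids $u_0$. If it covered $v$, its endpoints would alternate with $\{u_0,v\}$, contrary to Lemma~\ref{lem:core}(\ref{c:alt}).
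\end{proof}

It remains to account for the faces that a frame leaves out.

\begin{corollary}\label{cor:faces}
Let $S$ be a plane graph in which every face is bounded by a cycle of length at most $k$. If every edge of a graph $G$ joins two vertices of a common face of $S$, then $G$ has book thickness at most $5m+8$.
\end{corollary}

\begin{proof}
Double an edge of $S$ and make the new face of degree two the unbounded face. This gives a frame $H$, with $n=1$, whose bounded faces correspond to the faces of $S$. Take a good embedding of $G(H)$. Only the clique on the vertices of the root is missing. Put its edges at $u_0$ on $p_8$, and the remaining clique, which has at most $k-1$ vertices, in $\B_1$. By P.3, no old edge of these pages covers an endpoint of a new edge, so no crossing arises.
\end{proof}

Applying Corollary~\ref{cor:faces} to the skeleton of a $k$-framed graph proves the first sentence of Theorem~\ref{th:main}. The second follows, since $13\le17$ for $k\in\{3,4\}$, while $5\lfloor k/2\rfloor+8\le6\lceil k/2\rceil+5$ whenever $\lceil k/2\rceil\ge3$.

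\section{Application to map graphs}\label{sec:map}

A \emph{$k$-map graph} is the contact graph of a family of interior-disjoint closed disks on the sphere, at most $k$ of which share a point. Chen, Grigni and Papadimitriou~\cite{CGP02} proved that every such graph $G$ has a \emph{witness}. This is a plane bipartite graph with sides $V(G)$ and $Z$, in which each vertex of $Z$ has degree at most $k$, and two vertices of $G$ are adjacent exactly when they have a common neighbor in $Z$. Since Corollary~\ref{cor:faces} allows parallel edges, we can use Brandenburg's reduction~\cite{Bra20}, which preserves $k$.

\begin{corollary}
For $k\ge3$, the book thickness of a $k$-map graph is at most $5\lfloor k/2\rfloor+8$.
\end{corollary}

\begin{proof}
We may assume that $G$ has an edge and that each $z\in Z$ has degree at least two. Replace each $z$ by a cycle through its neighbors, drawn close to the edges at $z$. These cycles bound faces of degree at most $k$, and each edge of $G$ joins two vertices of one of them. Add edges in the other faces to make the plane graph connected.

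In each of the other faces, with boundary walk $v_1,\dots,v_r$, insert a new cycle $w_1,\dots,w_r$. Join $w_j$ to $v_j$ and $v_{j+1}$ (indices modulo $r$), and add a central vertex adjacent to every $w_j$. All new faces are triangles, so Corollary~\ref{cor:faces} applies.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}

Five bundles and eight single pages suffice for $k$-framed graphs and for $k$-map graphs. Some $k$-map graphs need $\lfloor3k/4\rfloor$ pages~\cite{Bra20}, so the correct leading coefficient lies between $3/4$ and $5/2$. Our count of five bundles is $3+3-1$: a patch shares one of its three colors with the level above it. Can a second color be shared, as in the step from five pages to four for planar graphs~\cite{Yan89}?

The proof depends on all crossings being confined to small faces of a plane skeleton. It does not address graphs drawn with at most $h$ crossings per edge, whose book thickness is $O(\log n)$ for fixed $h$ and $n$ vertices~\cite{DF18}. To our knowledge, it is still open whether a bound in terms of $h$ alone exists.

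\end{document}
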